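\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\CL}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cores}{cor}
\newcommand{\tor}{\mathrm{tors}}
\newcommand{\np}{\text{non-}p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\U}{\mathcal U}
\newcommand{\QZ}{\Q_l/\Z_l}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\begin{document}
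\title{On the Abelianized Absolute Galois Group of Finitely Generated Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the pro-finite groups $\G^{ab}_K$ for all infinite finitely generated fields $K$, extending the theorem of de Smit and Solomatin on global function fields. In characteristic $p$ the invariants are $p$, a number $d_K$ attached to the constant field $k$, and the non-$p$ part of the group of $k$-points of the Albanese variety. All their possible values occur in every transcendence degree at least two. In characteristic zero the classification is given by Iwasawa modules of Picard groups. We show that $\G^{ab}_K\simeq\G^{ab}_k$ holds for all $K$ of characteristic zero if and only if abelian varieties over number fields have no universal norms in cyclotomic towers.
\end{abstract}

\section{Introduction}

Let $K$ be an infinite field, finitely generated over its prime field, and let $k$ be its constant field, i.e.\ the algebraic closure of the prime field in $K$. By the work of Neukirch, Uchida and Pop (see \cite{Sz}), the absolute Galois group $\G_K$ determines $K$ up to purely inseparable extensions. Its abelianization $\G_K^{ab}$ knows much less. De Smit and Solomatin \cite{dSS} found exactly how much it knows when $K$ is a global function field. What happens in higher transcendence degree, and in characteristic zero? Which group takes the place of the class group, and which pro-finite groups arise?

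Let $A_K$ be the Albanese variety of $K/k$. It is the abelian variety over $k$ which is universal for rational maps from a variety with function field $K$ to torsors under abelian varieties. If $k=\F_q$ with $q=p^a$, we write $d_K$ for the largest divisor of $a$ prime to $p$, as in \cite{dSS}. Our first result removes the restriction on the transcendence degree.

\begin{theorem}\label{main}
Let $K$ and $K'$ be infinite finitely generated fields with constant fields $k$ and $k'$, and let $K$ have characteristic $p>0$. The pro-finite groups $\G^{ab}_K$ and $\G^{ab}_{K'}$ are isomorphic if and only if:
\begin{enumerate}
\item $K'$ has characteristic $p$;
\item $d_K=d_{K'}$;
\item $A_K(k)_{\np}\simeq A_{K'}(k')_{\np}$.
\end{enumerate}
Moreover, $A_K(k)_{\np}$ is isomorphic to the torsion subgroup of $\G^{ab}_K/\overline{\G^{ab}_K[\tor]}$.
\end{theorem}

For a global function field $A_K(k)=\CL^0(K)$, and we recover \cite[Theorem 1]{dSS}. In higher dimension, class field theory suggests replacing $\CL^0(K)$ by the Chow group of zero-cycles of degree zero. This gives the wrong answer.

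\begin{cor}\label{corl1}
Let $K$ have constant field $\F_q$. If $A_K=0$, then $\G^{ab}_K\simeq\G^{ab}_{\F_q(x)}$. In particular $\G_K^{ab}$ determines neither the transcendence degree of $K$ nor the non-$p$ part of the Chow group of degree zero zero-cycles on a smooth projective model.
\end{cor}

We also obtain the full list of groups that occur in positive characteristic.

\begin{cor}\label{corl2}
Let $q$ be a power of $p$, let $t\ge2$, and let $B$ be a finite abelian group of order prime to $p$. There are infinitely many non-isomorphic finitely generated fields $K$ of transcendence degree $t$ with constant field $\F_q$ and $A_K(\F_q)_{\np}\simeq B$. Hence the isomorphism types of $\G^{ab}_K$ in characteristic $p$ correspond bijectively to the pairs $(d,B)$, where $d\geq1$ and $\#B$ are prime to $p$.
\end{cor}

Theorem \ref{main} comes from a classification which holds in every characteristic. Fix a prime $l\ne\operatorname{char}K$. Put $K_n=K(\mu_{l^n})$, $k_n=k(\mu_{l^n})$ and $\Gamma=\Gal(\bigcup_nK_n/K)$. The cyclotomic character $\varepsilon$ identifies $\Gamma$ with an open subgroup of $\Z_l^\times$. Two of our invariants depend only on $k$: the set
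$$\Omega_l(k)=\{m\ge1 : k_m\ne k_{m+1}\},$$
and the number $r_l(k)$ of independent $\Z_l$-extensions of $k$.

To define the third, call $Y=\Spec R$ a \emph{model} of $K$ if $R$ is a regular finitely generated $\Z[1/l]$-algebra with fraction field $K$. Let $Y_n$ be the normalization of $Y$ in $K_n$, and put
$$\M_l(K)=\varprojlim_n\,\Pic(Y_n)\otimes\Z_l,\qquad \N_l(K)=\M_l(K)(-1)_\Gamma .$$
The limit is taken over the norm maps and does not depend on $Y$. Explicitly, $\N_l(K)$ is the largest quotient of $\M_l(K)$ on which $\Gamma$ acts through $\varepsilon$. We call $l$ \emph{special} if $\Gamma$ is not procyclic, that is, if $l=2$ and $-1\in\varepsilon(\Gamma)$. This can only happen in characteristic zero. If $l$ is not special we put
$$\B_l(K)=\N_l(K)[\tor].$$
If $l$ is special, $\B_l(K)$ is the quotient of $\N_l(K)[\tor]$ by the kernel of the cycle map \eqref{cyc} below. This kernel is killed by $2$. We write $\G^{ab}_{K,l}$ for the $l$-part of $\G^{ab}_K$.

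\begin{theorem}\label{general}
Let $K$ and $K'$ be infinite finitely generated fields with constant fields $k$ and $k'$. Then $\G^{ab}_K\simeq\G^{ab}_{K'}$ if and only if $K$ and $K'$ have the same characteristic and, for every prime $l$ different from it,
$$\Omega_l(k)=\Omega_l(k'),\qquad r_l(k)=r_l(k'),\qquad \B_l(K)\simeq\B_l(K').$$
The group $\B_l(K)$ is finite, and $\G^{ab}_{K,l}/\overline{\G^{ab}_{K,l}[\tor]}\simeq\Z_l^{r_l(k)}\times\B_l(K)$.
\end{theorem}

In characteristic zero the Albanese variety enters only through its universal norms. For an abelian variety $J$ over $k$ put $\U_l(J/k)=\varprojlim_n J(k_n)\otimes\Z_l$, again with respect to the norm maps. Let $J_K$ be the dual of $A_K$.

\begin{theorem}\label{zero}
Let $k$ be a number field.
\begin{enumerate}
\item If $K$ is finitely generated with constant field $k$, then $\G^{ab}_{K,l}\simeq\G^{ab}_{k,l}$ for all but finitely many $l$, and for every $l$ with $\U_l(J_K/k)=0$.
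\item If $\U_l(J/k)\ne0$ for an abelian variety $J$, then there are a finite extension $k'/k$ and a torsor $Z$ over $k'$ under the dual of $J$ such that $\G^{ab}_{k'(Z),l}\not\simeq\G^{ab}_{k',l}$.
\end{enumerate}
Hence $\G^{ab}_K$ is isomorphic to the abelianized absolute Galois group of the constant field for all finitely generated $K$ of characteristic zero if and only if $\U_l(J/k)=0$ for all primes $l$, number fields $k$ and abelian varieties $J/k$.
\end{theorem}

A conjecture going back to Mazur \cite{Maz} says that $\bigcup_nJ(k_n)$ is finitely generated when $k$ is a number field. It implies $\U_l(J/k)=0$. Its known cases give unconditional results such as the following.

\begin{cor}\label{corl3}
Let $K$ have constant field $\Q$, and let $A_K$ be a quotient of a modular Jacobian $J_1(N)$. Then $\G^{ab}_K\simeq\widehat\Z^\times$. This applies to the function field of every curve of genus at most one over $\Q$, with or without rational points, and to those of $X_0(N)$ and $X_1(N)$.
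\end{cor}

All three theorems are unconditional, but two questions remain. We do not prove that $\G^{ab}_K\simeq\G^{ab}_k$ always holds in characteristic zero; Theorem \ref{zero} shows that this is equivalent to an open problem of Iwasawa theory. We also do not prove Corollary \ref{corl2} for $t=1$. For trivial $B$ that is the conjecture stated in \cite{dSS}.

The use of Ulm's theorem in this subject goes back to Kubota \cite{Kub}, who treated number fields. For later work on number fields see \cite{Ona,AS,Gras,dSS2}. Fein and Schacher \cite{FS} studied the character groups of function fields in connection with Brauer groups. Lemmas \ref{ulm}--\ref{finite} below and the finiteness of $\B_l(K)$ belong to this circle of ideas, and we claim no novelty for them. For a number field $\B_l(K)$ is essentially the dual of the Bertrandias--Payan module \cite{BP}, and its description by twisted coinvariants is a form of an isomorphism of Schneider \cite{Sch}. Our cycle map uses Soul\'e's twisting construction \cite{Sou}. To our knowledge, the computation of $\B_l(K)$ beyond global fields and the consequences drawn above are new.

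The next section reduces the three theorems to a series of lemmas. These are proved in Section \ref{lemmas}, and the corollaries in Section \ref{cors}.

\section{Outline of the Proof}

The proof in \cite{dSS} identifies the closure of the torsion of $\G^{ab}_K$ with the subgroup generated by tame inertia. This fails in higher dimension, as the example in Section \ref{cors} shows. We work instead with the Pontryagin dual of $\G^{ab}_{K,l}$ and its elements of infinite height:
$$\X_l(K)=H^1(K,\QZ),\qquad \D_l(K)=\bigcap_{n\ge1}l^n\X_l(K).$$
The group $\X_l(K)$ is countable and contains $\X_l(k)$. Its subgroup $\D_l(K)$ is the annihilator of $\G^{ab}_{K,l}[\tor]$, so it is dual to $\G^{ab}_{K,l}/\overline{\G^{ab}_{K,l}[\tor]}$.

For an abelian $l$-group $X$ and $m\ge1$ put $u_m(X)=\dim_{\F_l}(l^{m-1}X)[l]/(l^mX)[l]$. This invariant counts direct summands $\Z/l^m$.

\begin{lem}\label{ulm}
A countable abelian $l$-group $X$ is determined up to isomorphism by the invariants $u_m(X)$, $m\geq 1$, and the isomorphism type of $\bigcap_nl^nX$.
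\end{lem}

\begin{lem}\label{ppart}
If $K$ has characteristic $p>0$, then $\G^{ab}_{K,p}\simeq\prod_{\mathbb N}\Z_p$.
\end{lem}

From now on $l\neq\operatorname{char}K$.

\begin{lem}\label{finite}
The invariant $u_m(\X_l(K))$ is countably infinite if $m\in\Omega_l(k)$, and zero otherwise.
\end{lem}

These three lemmas are proved in Sections \ref{prelim} and \ref{summands}. It remains to find $\D_l(K)$. For a model $Y$ we put, using \'etale cohomology,
$$\C_n(Y)=\ker\big(H^2(Y,\Z/l^n)\to H^2(K,\Z/l^n)\big),\qquad \C(Y)=\varprojlim_n\C_n(Y)\subset H^2(Y,\Z_l).$$

\begin{lem}\label{seq}
The group $\C(Y)[\tor]$ is finite, and the Bockstein map gives an exact sequence
\begin{equation}\label{es}
0\to(\QZ)^{r_l(k)}\to\D_l(K)\to\C(Y)[\tor]\to0 .
\end{equation}
Its first term is the maximal divisible subgroup of both $\X_l(k)$ and $\X_l(K)$.
\end{lem}

See Section \ref{mainseq}. Next let $c_1\colon\Pic(Y_n)\to H^2(Y_n,\mu_{l^n})$ be the Kummer map, and write $\Z/l^n(-1)=\Hom(\mu_{l^n},\Z/l^n)$. Define
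$$\lambda_n\colon\big(\Pic(Y_n)\otimes\Z/l^n(-1)\big)_\Gamma\to H^2(Y,\Z/l^n),\qquad x\otimes e\mapsto\cores_{Y_n/Y}(c_1(x)\cup e).$$
By the projection formula these maps are compatible as $n$ varies. Their limit is the \emph{cycle map}
\begin{equation}\label{cyc}
\lambda\colon\N_l(K)\to H^2(Y,\Z_l).
\end{equation}
The following lemma, proved in Section \ref{cycle}, is the central step.

\begin{lem}\label{key}
The image of $\lambda$ is $\C(Y)$. Its kernel is zero if $l$ is not special, and is killed by $2$ if $l$ is special. In particular $\B_l(K)\simeq\C(Y)[\tor]$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{general}]
By Lemmas \ref{ppart} and \ref{finite}, the group $\G^{ab}_{K,l}$ is torsion free exactly when $l=\operatorname{char}K$. So $\G_K^{ab}$ determines the characteristic, and its part at the characteristic carries no other information. For the other primes, \eqref{es} splits because its first term is divisible. Thus $\D_l(K)\simeq(\QZ)^{r_l(k)}\oplus\B_l(K)$ by Lemma \ref{key}. Now apply Lemmas \ref{ulm} and \ref{finite} and Pontryagin duality.
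\end{proof}

Over a finite field we have $r_l(k)=1$, and the other two invariants are computed in Section \ref{charp}:

\begin{lem}\label{fin}
Let $k$ be finite of characteristic $p\ne l$. Then $\N_l(K)$ is finite and dual to the $l$-part of $A_K(k)$. For fixed $p$, the set $\Omega_l(k)$ and the number $\ord_l(d_K)$ determine each other.
\end{lem}

Theorem \ref{main} follows at once from Theorem \ref{general} and Lemmas \ref{ppart} and \ref{fin}.

In characteristic zero, $\D_l(k)\subset\D_l(K)$, and by Lemma \ref{seq} both groups contain the same divisible subgroup with finite index. By Lemmas \ref{ulm} and \ref{finite} we get
$$\G^{ab}_{K,l}\simeq\G^{ab}_{k,l}\iff\D_l(K)=\D_l(k).$$
So Theorem \ref{zero} follows from the next two lemmas, proved in Sections \ref{charzero} and \ref{inverse}.

\begin{lem}\label{equal}
Let $k$ be a number field. Then $\D_l(K)=\D_l(k)$ for all but finitely many $l$, and for every $l$ with $\U_l(J_K/k)=0$.
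\end{lem}

\begin{lem}\label{unequal}
Let $J$ be an abelian variety over a number field $k$ with $\U_l(J/k)\neq0$, and put $k'=k(\mu_{2l},J[l])$. There is a torsor $Z$ over $k'$ under the dual of $J$ with $\D_l(k'(Z))\ne\D_l(k')$.
\end{lem}

\section{Proof of Lemmas}\label{lemmas}

\subsection{Preliminaries}\label{prelim}

\begin{proof}[Proof of Lemma \ref{ulm}]
Write $X=D\oplus R$ with $D$ divisible and $R$ reduced. Then $\bigcap_nl^nX=D\oplus\bigcap_nl^nR$, and the second summand is reduced. So this group determines $D$ and the Ulm invariants of $R$ at all infinite ordinals. The Ulm invariants at finite ordinals are the $u_m(X)$. Ulm's theorem \cite[Theorem 14]{Kap} now determines $R$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ppart}]
Since $H^2(K,\Z/p)=0$, the countable group $\X_p(K)$ is divisible. Its $p$-torsion is $K/\{x^p-x : x\in K\}$. Choose a discrete valuation $v$ on $K$ and an element $z$ with $v(z)=-1$. The powers $z^j$ with $j>0$ prime to $p$ are independent in this quotient, because a non-trivial combination of them has negative valuation prime to $p$. Hence $\X_p(K)\simeq\bigoplus_{\mathbb N}\Q_p/\Z_p$.
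\end{proof}

We use the following standard results. We write $\kappa(\cdot)$ for residue fields.

\begin{enumerate}
\item[(P1)] The Picard group of a model is finitely generated \cite{Kahn}. This applies to each $Y_n$, which is a finite \'etale Galois cover of $Y$.

\item[(P2)] The cohomology groups of a model with coefficients in a finite locally constant $l$-primary sheaf are finite (\cite[Th\'eor\`emes de finitude]{Del} and \cite[Chapter II]{ADT}). Hence $H^i(Y,\Z_l)=\varprojlim H^i(Y,\Z/l^n)$ is a finitely generated $\Z_l$-module.

\item[(P3)] Let $Y$ be a model, or a smooth $k$-variety with function field $K$. Purity \cite{Fuj} gives the exact sequence
$$0\to H^1(Y,\Z/l^n)\to H^1(K,\Z/l^n)\xrightarrow{\partial}\bigoplus_DH^0(\kappa(D),\Z/l^n(-1))\xrightarrow{cl}\C_n(Y)\to0,$$
where $D$ runs over the prime divisors of $Y$. It is compatible with change of coefficients and with corestriction along finite \'etale covers. On $Y_n$ the map $cl$ sends $e$ at $D$ to $c_1(D)\cup e$, up to a universal sign.

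\item[(P4)] (Katz--Lang \cite[Theorem 1]{KL}.) For a smooth geometrically connected $k$-variety $V$, the kernel of $\pi_1^{ab}(V)\to\G_k^{ab}$ is finite in characteristic zero. In characteristic $p$ it is the product of a finite group and a pro-$p$ group.

\item[(P5)] Let $V$ be a normal projective $k$-variety with function field $K$. There is an exact sequence of Galois modules $0\to J_K(\bar k)\to\CL(V_{\bar k})\to\mathrm{NS}\to0$ with $\mathrm{NS}$ finitely generated (\cite[Chapters IV and VI]{LangAV}, \cite[Chapter 6]{LangDG}). For $F/k$ finite, the map $\CL(V_F)\to\CL(V_{\bar k})^{\G_F}$ is injective and its cokernel embeds in $\Br(F)$. This follows from the Hochschild--Serre spectral sequence for the smooth locus of $V$.
\end{enumerate}

Inverse limits are exact on finitely generated $\Z_l$-modules. We will also use a simple remark about a system $(P_n)$ of such modules:
\begin{equation}\label{vanish}
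\text{if $P_{n+1}$ maps into $lP_n$ for all large $n$, then }\varprojlim P_n=0 .
\end{equation}

\begin{lem}\label{model}
The module $\M_l(K)$ does not depend on the model. If $V^\circ$ is a smooth $k$-variety with function field $K$ which is open in a normal projective variety $V$, then $\varprojlim_n\Pic(V^\circ_{k_n})\otimes\Z_l$ embeds in $\U_l(J_K/k)$. For finite $k$ the embedding is an isomorphism.
\end{lem}

\begin{proof}
Let $D$ be a prime divisor of a model or of $V$. The field $\kappa(D)$ is finitely generated, so it contains finitely many roots of unity. Hence the decomposition group of $D$ in $\Gamma$ is open, and for large $n$ the divisors above $D$ are inert in the extension $K_{n+1}/K_n$ of degree $l$. So \eqref{vanish} applies to the free $\Z_l$-modules on these divisors. Therefore passing to a dense open subscheme does not change the limit of the class groups. Any two models have a common affine open subscheme, so the first claim follows. For the second we may replace $\Pic(V^\circ_{k_n})$ by $\CL(V_{k_n})$.

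The images of the groups $\CL(V_{k_n})$ in $\mathrm{NS}$ increase with $n$, so they are eventually constant. From then on the norm acts on them as multiplication by $l$. By \eqref{vanish} we may replace $\CL(V_{k_n})$ by its intersection with $J_K(\bar k)$. By (P5) this is a subgroup of $J_K(k_n)$, and it is the whole group if $k$ is finite.
\end{proof}

\subsection{On the Cyclic Summands}\label{summands}

\begin{proof}[Proof of Lemma \ref{finite}]
Put $L=K(\mu_{2l})$, and let $l^s$ be the number of roots of unity of $l$-power order in $L$. Then $\Omega_l(k)$ consists of all $m\ge s$, together with $m=1$ if $l=2$ and $L\neq K$. By Kummer theory $\X_l(L)[l]\subset l^{s-1}\X_l(L)$.

If $[L:K]$ is prime to $l$, corestriction maps $\X_l(L)[l]$ onto $\X_l(K)[l]$. Hence $\X_l(K)[l]\subset l^{s-1}\X_l(K)$, and $u_m=0$ for $m<s$. Otherwise $l=2$ and $L=K(\sqrt{-1})\ne K$. If the character of $K(\sqrt a)/K$ is divisible by $2$, then the quaternion algebra $(a,a)=(a,-1)$ splits, so $a=N_{L/K}(b)$ for some $b$. The character is then the corestriction of the character of $L(\sqrt b)/L$, and so it lies in $2^{s-1}\X_2(K)$. Hence $u_m=0$ for $2\le m<s$.

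Now let $m\in\Omega_l(k)$. By Chebotarev's theorem for schemes \cite{Ser}, infinitely many closed points $y$ of $Y$ split completely in $Y_m$ but not in $Y_{m+1}$. For such a point, the order of vanishing at $y$ is a discrete valuation $v$ of $K$ whose residue field is purely transcendental over $\kappa(y)$. So $v$ splits completely in $K_m$, and the residue map at $v$ has the form
$$\partial_v\colon\X_l(K)\to H^0(\kappa(v),\QZ(-1))\simeq\Z/l^m .$$

Take $r$ such valuations $v_1,\dots,v_r$. By weak approximation choose $b_i\in K_m^\times$ with valuation $1$ at one extension of $v_i$ and valuation $0$ at all other extensions of $v_1,\dots,v_r$. Let $\chi_i$ be the corestriction to $K$ of the Kummer character of $b_i^{1/l^m}$. Then $l^m\chi_i=0$. On the completion at $v_j$, the character $\chi_i$ is the sum of the local Kummer characters above $v_j$. So $\partial_{v_j}\chi_i$ is a generator if $i=j$ and is zero otherwise. Thus $(\partial_{v_j})_j\colon\X_l(K)\to(\Z/l^m)^r$ is split surjective, and $u_m\ge r$ for every $r$.
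\end{proof}

\subsection{Deriving the Main Exact Sequence}\label{mainseq}

\begin{proof}[Proof of Lemma \ref{seq}]
Each group $H^0(\kappa(D),\QZ(-1))$ is finite. So their direct sum has no non-zero element of infinite height, and (P3) gives $\D_l(K)\subset H^1(Y,\QZ)$.

Let $\beta\colon H^1(Y,\QZ)\to H^2(Y,\Z_l)$ be the Bockstein map. By (P2) its kernel is divisible and its image is the finite group $H^2(Y,\Z_l)[\tor]$. The reduction of $\beta(\chi)$ modulo $l^n$ is the image $\delta_n(\chi)$ of $\chi$ under the connecting map of
$$0\to\Z/l^n\to\QZ\xrightarrow{l^n}\QZ\to0 .$$
The same sequence over $K$ shows that $\chi\in l^n\X_l(K)$ if and only if $\delta_n(\chi)\in\C_n(Y)$. Hence $\D_l(K)=\beta^{-1}(\C(Y))$. This gives an exact sequence $0\to\ker\beta\to\D_l(K)\to\C(Y)[\tor]\to0$.

Every divisible subgroup of $\X_l(K)$ lies in $\D_l(K)$, hence in $\ker\beta$. Let $V^\circ=Y\otimes\Q$ in characteristic zero, and $V^\circ=Y$ otherwise. This is a smooth geometrically connected $k$-variety. By (P4), $\X_l(k)$ has finite index in $H^1(V^\circ,\QZ)\supset\ker\beta$. So the divisible group $\ker\beta$ lies in $\X_l(k)$. It is therefore the maximal divisible subgroup of $\X_l(k)$, which is $(\QZ)^{r_l(k)}$.
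\end{proof}

\subsection{On the Cycle Map}\label{cycle}

\subsubsection{The image}

Put $W_n=\Z/l^n(-1)$. For an open subgroup $\Delta\subset\Z_l^\times$, let $\Delta_n$ be its image in $(\Z/l^n)^\times$ and let $N_{\Delta_n}$ be the sum of the elements of $\Delta_n$, acting on $W_n$.

\begin{lem}\label{norm}
The reduction map $W_{n+1}\to W_n$ sends $W_{n+1}^\Delta$ into $N_{\Delta_n}W_n$.
\end{lem}

\begin{proof}
If $l$ is odd and $\Delta\not\subset1+l\Z_l$, then $W_{n+1}^\Delta=0$. If $l=2$ and $\Delta\not\subset1+4\Z_2$, then $W_{n+1}^\Delta=2^nW_{n+1}$, which reduces to zero. In the remaining cases $\Delta=1+l^s\Z_l$, with $s\ge2$ if $l=2$. For $s\ge n$ the group $\Delta_n$ is trivial and there is nothing to prove. For $s<n$ it has order $l^{n-s}$, and $N_{\Delta_n}$ is multiplication by $(u^{l^{n-s}}-1)/(u-1)$, where $u=1+l^s$. This number has valuation $n-s$, so $N_{\Delta_n}W_n=l^{n-s}W_n=W_n^\Delta$.
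\end{proof}

For a prime divisor $D$ of $Y$ let $\Delta(D)\subset\Z_l^\times$ be its decomposition group in $\Gamma$, so that $H^0(\kappa(D),W_n)=W_n^{\Delta(D)}$. By the compatibilities in (P3), the image of $\lambda_n$ is
$$cl\Big(\bigoplus_DN_{\Delta(D)_n}W_n\Big)\subset\C_n(Y).$$
So $\lambda$ takes values in $\C(Y)$. Conversely, let $(y_n)\in\C(Y)$. By (P3) we have $y_{n+1}\in cl(\bigoplus_DW_{n+1}^{\Delta(D)})$. Reducing modulo $l^n$ and applying Lemma \ref{norm}, we see that $y_n$ lies in the image of $\lambda_n$. By (P1) the sets $\lambda_n^{-1}(y_n)$ are finite. They are non-empty and form an inverse system, so their limit is non-empty. Thus $\lambda$ maps onto $\C(Y)$.

\subsubsection{The kernel}

Suppose first that $\Gamma$ is procyclic, with generator $\gamma$. Put $\mathcal H=\varprojlim_{n,m}H^2(Y_n,\mu_{l^m})$, where the limit over $n$ is taken with respect to corestriction. The Kummer sequences consist of finite groups, and their limit is an exact sequence
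$$0\to\M_l(K)\to\mathcal H\to\varprojlim_nT_l\Br(Y_n)\to0 .$$
Each Tate module $T_l\Br(Y_n)$ is torsion free, and $\gamma$ acts on it with finite order. Since $\varepsilon(\gamma)$ is not a root of unity, $\gamma-\varepsilon(\gamma)$ is injective on it. By the snake lemma $\N_l(K)\to\mathcal H(-1)_\Gamma$ is injective. It remains to show that corestriction $\mathcal H(-1)_\Gamma\to H^2(Y,\Z_l)$ is injective.

Let $\Lambda_n=(\Z/l^n)[\Gal(K_n/K)]$, with augmentation ideal $I_n$. By Shapiro's lemma
$$\mathcal H(-1)=\varprojlim_nH^2(Y_n,\Z/l^n)=\varprojlim_nH^2(Y,\Lambda_n),$$
and corestriction is induced by the augmentation. All the groups involved are finite, so the kernel of corestriction is the image of $\varprojlim H^2(Y,I_n)$.

Multiplication by $\gamma-1$ maps $\Lambda_n$ onto $I_n$. Its kernel $Q_n$ is generated by the sum of the group elements. The transition map $Q_{n+j}\to Q_n$ multiplies this generator by $[K_{n+j}:K_n]$, so it is zero for large $j$. Hence $\varprojlim H^3(Y,Q_n)=0$, and $\gamma-1$ maps $\mathcal H(-1)$ onto $\varprojlim H^2(Y,I_n)$. So the kernel of corestriction is $(\gamma-1)\mathcal H(-1)$, and $\lambda$ is injective.

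Now let $l=2$ be special, and let $\tau$ generate $\Gal(K_2/K)$. The prime $2$ is not special for $K_2$, so the cycle map $\lambda'$ of $K_2$ is injective. We have $\N_2(K)=\N_2(K_2)/(\tau-1)\N_2(K_2)$, and $\lambda$ is induced by $\cores\circ\lambda'$. If $\cores\lambda'(x)=0$, then restriction to $Y_2$ gives $\lambda'((1+\tau)x)=0$. Hence $(1+\tau)x=0$, and the image of $x$ in $\N_2(K)$ is killed by $2$.

In both cases $\ker\lambda$ is torsion, so $\lambda$ maps $\N_l(K)[\tor]$ onto $\C(Y)[\tor]$. This completes the proof of Lemma \ref{key}.\qed

\subsection{Finite Constant Fields}\label{charp}

\begin{proof}[Proof of Lemma \ref{fin}]
Let $k=\F_q$ with $q=p^a$. The group $\Gamma$ is generated by the Frobenius automorphism $\phi$, and $\varepsilon(\phi)=q$. Take for $Y$ a smooth affine open subset of a normal projective variety with function field $K$. Lemma \ref{model} gives $\M_l(K)=\U_l(J_K/k)$.

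Put $T=T_lJ_K$ and $f_n=[k_n:k]$. The map $\phi^{f_n}-1$ on $T\otimes\Q_l$ identifies $J_K(k_n)\otimes\Z_l$ with $T/(\phi^{f_n}-1)T$. Under these identifications the norms become the natural projections. Since $l^n$ divides $q^{f_n}-1$, we obtain
$$\N_l(K)=\varprojlim_nT/(\phi-q,\ q^{f_n}-1)T=T/(\phi-q)T .$$
The Weil pairing identifies $T(-1)$ with $\Hom(T_lA_K,\Z_l)$. So $\N_l(K)$ is the cokernel of the transpose of the injective endomorphism $\phi-1$ of $T_lA_K$. It is therefore dual to $T_lA_K/(\phi-1)T_lA_K\simeq A_K(k)\otimes\Z_l$.

The second claim is the computation made in \cite{dSS}, which we recall. We have $\ord_l(d_K)=\ord_l(a)$. For odd $l$, the set $\Omega_l(k)$ consists of all
$$m\ge\ord_l(q^{l-1}-1)=\ord_l(p^{l-1}-1)+\ord_l(a).$$
Let $l=2$. If $a$ is odd, then $p$ and $q$ generate the same closed subgroup of $\Z_2^\times$. So $\Omega_2(k)=\Omega_2(\F_p)$, with least element $\ord_2(p-1)$. If $a$ is even, then $\Omega_2(k)$ consists of all $m\ge\ord_2(p^2-1)+\ord_2(a)-1$, and this bound exceeds $\ord_2(p-1)$. The claim follows.
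\end{proof}

\subsection{Characteristic Zero}\label{charzero}

\begin{proof}[Proof of Lemma \ref{equal}]
Let $V^\circ$ be a smooth affine open subset of a normal projective $k$-variety with function field $K$, and let $y$ be a closed point of $V^\circ$.

Suppose that $l$ divides neither $[\kappa(y):k]$ nor the order of the finite group in (P4) for $V^\circ$. This excludes finitely many $l$. Let $\chi\in\D_l(K)$. As in Section \ref{mainseq}, $\chi$ lies in $H^1(V^\circ,\QZ)$, which equals $\X_l(k)$. The class $\delta_n(\chi)\in H^2(k,\Z/l^n)$ becomes zero over $K$. Now $K$ embeds over $k$ in an iterated Laurent series field over $\kappa(y)$, and restriction from $\kappa(y)$ to that field is injective on cohomology. So $\delta_n(\chi)$ becomes zero over $\kappa(y)$. It is thus killed by $[\kappa(y):k]$, and hence is zero. Therefore $\chi\in\D_l(k)$.

Now let $l$ be any prime with $\U_l(J_K/k)=0$. Choose a multiple $N$ of $l$ and put $\mathcal O=\mathcal O_k[1/N]$. For suitable $N$, the variety $V^\circ$ spreads out to a smooth affine morphism $f\colon Y\to\Spec\mathcal O$ with geometrically integral fibres, and $y$ spreads out to a closed subscheme which is finite \'etale over $\mathcal O$. Let $\mathcal O_n=\mathcal O_{k_n}[1/N]$. The vertical prime divisors of $Y_n=Y\otimes_{\mathcal O}\mathcal O_n$ are its closed fibres. So we have exact sequences
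$$\Pic(\mathcal O_n)\to\Pic(Y_n)\to\Pic(V^\circ_{k_n})\to0,$$
compatible with norms. By Lemma \ref{model} and our assumption, $\M_l(k)\to\M_l(K)$ is surjective. The cycle maps commute with $f^*$, so Lemma \ref{key} gives $f^*\C(\Spec\mathcal O)=\C(Y)$.

Restriction to the closure of $y$ followed by corestriction shows that the kernel of $f^*$ on $H^2(\Spec\mathcal O,\Z_l)$ is killed by $[\kappa(y):k]$. Hence $f^*$ maps $\C(\Spec\mathcal O)[\tor]$ onto $\C(Y)[\tor]$. The sequences \eqref{es} for $k$ and for $K$ are compatible with $f^*$ and have the same first term. So $\D_l(k)=\D_l(K)$.
\end{proof}

\subsection{Proof of the Converse}\label{inverse}

We now prove Lemma \ref{unequal}. For large $n$ the inclusions $J(k_n)\subset J(k'_n)$ commute with norms, so $\U_l(J/k')\ne0$. We may therefore assume $k=k'$. Then $\Gamma\simeq\Z_l$ and $\varepsilon\equiv1\bmod l$. Let $\zeta_n$ be a primitive $l^n$-th root of unity. We take $n$ so large that $k_{n+1}=k_n(\zeta_n^{1/l})$ has degree $l$ over $k_n$. Fix an isomorphism $\mu_l\simeq\Z/l$, and write $\chi_\pi$ for the Kummer character of $\pi^{1/l}$.

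\subsubsection{A norm criterion}

The following is a variant of the classical criteria for embedding in cyclic extensions; compare \cite{BP}.

\begin{lem}\label{crit}
Let $K$ have constant field $k$ and let $\pi\in K^\times$. If $\chi_\pi\cup\zeta_n=0$ in $\Br(K_n)$, then $\chi_\pi\in l^n\X_l(K)$.
\end{lem}

\begin{proof}
The symbol of $\pi$ and $\zeta_n$ is trivial, so $\pi=N_{K_{n+1}/K_n}(b)$ for some $b$. Let $\gamma$ generate $\Gamma$ and let $f=[K_n:K]$. The element $b^{\gamma-1}$ has norm $1$ in $K_n$. By Hilbert 90, $b^{\gamma-1}=c^{\gamma^f-1}$ with $c\in K_{n+1}^\times$. Then $b_0=b/c^{1+\gamma+\dots+\gamma^{f-1}}$ is fixed by $\gamma$, so it lies in $K$, and
$$\pi=b_0^{\,l}\,N_{K_{n+1}/K}(c).$$
Thus $\chi_\pi=\cores\chi_c$. By Kummer theory $\chi_c\in l^n\X_l(K_{n+1})$.
\end{proof}

\subsubsection{Construction of the torsor}

Let $A$ be the dual of $J$. All points of $A[l]$ are rational over $k$. For a field $F\supset k$ we have $J(F)=\Ext^1_F(A,\mathbb G_m)$ by the Barsotti--Weil formula. Pull-back along a homomorphism $t\colon\Z/l\to A$ gives
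$$f_t\colon J(F)\to\Ext^1_F(\Z/l,\mathbb G_m)=F^\times/F^{\times l}.$$
Up to sign, this is the Kummer map $J(F)\to H^1(F,J[l])$ followed by the Weil pairing with $t(1)$. So the maps $f_t$ commute with norms and with the Galois action, and together they are injective on $J(F)/lJ(F)$.

Let $S$ consist of the infinite places of $k$, the primes above $l$ and the primes of bad reduction of $J$. For $P\in J(k_n)$, the valuations of $f_t(P)$ at primes not above $S$ are divisible by $l$.

For $\pi\in k^\times$ let $Z_{t,\pi}$ be the torsor with class $t_*\chi_\pi\in H^1(k,A)$. By functoriality, the Yoneda pairing
$$H^1(F,A)\times\Ext^1_F(A,\mathbb G_m)\to\Br(F)$$
sends $(Z_{t,\pi},P)$ to $\pm\chi_\pi\cup f_t(P)$. Therefore
\begin{equation}\label{split}
\chi_\pi\cup f_t(P)=0\text{ in }\Br(F)\quad\text{for all }P\in J(F),\text{ if }Z_{t,\pi}(F)\neq\emptyset .
\end{equation}

Since $\U=\U_l(J/k)$ is a non-zero pro-$l$ group, $\U/l\U=\varprojlim J(k_n)/lJ(k_n)$ is non-zero. So we can fix $t$ such that the image $W$ of $\U$ in $\varprojlim k_n^\times/k_n^{\times l}$ under $f_t$ is non-zero. Let $W^{(n)}\subset f_t(J(k_n))$ be the projection of $W$ to level $n$. It is a finite $\Gamma$-module.

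\begin{lem}\label{choice}
There are a prime $v\nmid l$ of $k$ and $\pi\in k^\times$ with $v(\pi)=1$ such that, for all large $n$, we have $\chi_\pi\cup\zeta_n\in\chi_\pi\cup W^{(n)}$ in $\Br(k_n)$.
\end{lem}

\begin{proof}
Suppose first that $W$ is finite. As $\Gamma$ is a pro-$l$ group, it fixes a non-trivial element $(w_n)$ of $W$. The image of $w_n=N(w_{n+1})$ in $k_{n+1}^\times/k_{n+1}^{\times l}$ is $w_{n+1}^l=1$. By Kummer theory $w_n$ is a power of the class of $\zeta_n$, and it is non-trivial for large $n$. So $\zeta_n\in W^{(n)}$, and any $v\nmid l$ and $\pi$ with $v(\pi)=1$ will do.

Now suppose that $W$ is infinite. Choose a modulus $\mathfrak m$ supported on $S$ such that elements congruent to $1$ modulo $\mathfrak m$ are local $l$-th powers at all places of $S$. Let $H$ be the ray class field modulo $\mathfrak m$. At most $[H:k]$ classes in $k_n^\times/k_n^{\times l}$ become trivial over $Hk_n$, whereas $\#W^{(n)}\to\infty$. So there are $(w_n)\in W$ and $n_0$ such that $w_{n_0}$ is not an $l$-th power in $E=Hk_{n_0}$.

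The extension $E/k$ is Galois. By Chebotarev's theorem there is a prime $v\notin S$ of $k$ which splits completely in $E$ but not in $E(w_{n_0}^{1/l})$. Then $v=(\pi)$ with $\pi\equiv1\bmod\mathfrak m$, and $w_{n_0}$ is not a local $l$-th power at some prime above $v$. Since $w_{n_0}$ is the norm of $w_n$, the same holds for $w_n$ for every $n\ge n_0$.

Fix $n\geq n_0$, and let $\Sigma$ be the set of primes of $k_n$ above $v$. Let $z$ be an element of the subgroup of $k_n^\times/k_n^{\times l}$ generated by $W^{(n)}$ and $\zeta_n$. The local invariants of $\chi_\pi\cup z$ vanish above $S$, because $\chi_\pi$ is trivial there. They vanish at the other primes outside $\Sigma$, because there $\chi_\pi$ is unramified and the valuation of $z$ is divisible by $l$. By the Hasse principle, $\chi_\pi\cup z$ is determined by the vector
$$\rho(z)=\big(\mathrm{inv}_u(\chi_\pi\cup z)\big)_{u\in\Sigma}\in(\tfrac1l\Z/\Z)^\Sigma .$$
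At $u\in\Sigma$ the element $\pi$ is a uniformizer, and the valuation of $z$ is divisible by $l$. By the formula for the tame symbol, the invariant at $u$ vanishes exactly when $z$ is a local $l$-th power. Hence $\rho(w_n)\ne0$.

The map $\rho$ is $\Gamma$-equivariant, since $\chi_\pi$ is defined over $k$. So $\rho(W^{(n)})$ is a non-zero $\Gamma$-module, and it contains a non-zero fixed vector. As $\Gamma$ is transitive on $\Sigma$, the fixed vectors form a group of order $l$. They therefore all lie in $\rho(W^{(n)})$. Finally $\rho(\zeta_n)$ is fixed, because $\varepsilon\equiv1\bmod l$. Thus $\rho(\zeta_n)\in\rho(W^{(n)})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{unequal}]
Take $v$ and $\pi$ from Lemma \ref{choice}, and put $Z=Z_{t,\pi}$ and $K=k(Z)$. The torsor $Z$ has a point over $K_n$. So \eqref{split} and Lemma \ref{choice} give $\chi_\pi\cup\zeta_n=0$ in $\Br(K_n)$ for all large $n$. By Lemma \ref{crit}, $\chi_\pi\in\D_l(K)$. On the other hand, $\chi_\pi$ has non-zero residue at $v$ in the finite group $H^0(\kappa(v),\QZ(-1))$. Hence $\chi_\pi\notin\D_l(k)$.
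\end{proof}

\section{Proof of Corollaries}\label{cors}

\begin{proof}[Proof of Corollary \ref{corl1}]
The first claim is a special case of Theorem \ref{main}. It applies to $\F_q(x_1,\dots,x_t)$ for every $t\ge1$. It also applies to the function field of an Enriques surface $V$ over $\F_q$ with $q$ odd. Here $\pi_1(V_{\bar\F_q})=\Z/2$, so by unramified class field theory \cite{KS} the Chow group of degree zero zero-cycles of $V$ is $\Z/2$. For the projective line it is trivial.
\end{proof}

\textbf{Remark.} For this surface $\D_2(K)=\X_2(\F_q)$. So the K3 double cover of $V$ gives an unramified quadratic extension of $K$ which does not embed in cyclic $2$-extensions of arbitrarily large degree. In other words, the closure of the torsion of $\G^{ab}_{K,2}$ is strictly larger than the closed subgroup generated by inertia.

\medskip
For Corollary \ref{corl2} we use the following result, which builds on \cite{vB}.

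\begin{theorem}[Marseglia--Springer {\cite[Main Theorem 2]{MS}}]
If $m_1,\dots,m_r$ are integers with $m_i\ge q^{3\sqrt q\log q}$, then $\prod_i\Z/m_i$ is the group of rational points of an abelian variety over $\F_q$.
\end{theorem}

\begin{proof}[Proof of Corollary \ref{corl2}]
Write $B=\prod_{i=1}^r\Z/b_i$ with $r\geq1$, and take $m_i=b_ip^j$ with $j$ large. We obtain abelian varieties $A$ over $\F_q$ with $A(\F_q)_{\np}\simeq B$. By the Weil bound $\dim A\to\infty$ as $j\to\infty$, so we may assume $\dim A>t$.

By Poonen's Bertini theorem \cite{Poo}, a smooth projective variety over $\F_q$ has a smooth hypersurface section over $\F_q$. Cutting $A$ repeatedly gives a smooth subvariety $V$ of dimension $t$. Since $t\ge2$, the weak Lefschetz theorem shows that $V$ is geometrically connected and that $H^1(A_{\bar\F_q},\Z_l)\simeq H^1(V_{\bar\F_q},\Z_l)$ for all $l\ne p$.

Put $K=\F_q(V)$. The two cohomology groups are dual to $T_lA$ and $T_lA_K$, so these Galois modules are isomorphic. Taking cokernels of $\phi-1$ gives $A_K(\F_q)_{\np}\simeq B$. Also $\dim A_K=\dim A$ is unbounded, so we obtain infinitely many fields. The last claim follows from Theorem \ref{main} by taking $q=p^d$.
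\end{proof}

\begin{proof}[Proof of Corollary \ref{corl3}]
The variety $J_K$ is isogenous to $A_K$, so it is also a quotient of $J_1(N)$. By Kato \cite[Theorem 14.4]{Kato}, who uses Rohrlich's non-vanishing theorem, the group $\bigcup_nJ_K(\Q(\mu_{l^n}))$ is finitely generated for every $l$. So the groups $J_K(\Q(\mu_{l^n}))$ are eventually constant, and \eqref{vanish} gives $\U_l(J_K/\Q)=0$. By Theorem \ref{zero} and the Kronecker--Weber theorem, $\G^{ab}_K\simeq\G^{ab}_\Q\simeq\widehat\Z^\times$. For curves of genus one the hypothesis holds by the modularity theorem \cite{BCDT}.
\end{proof}

\tableofcontents

\end{document}
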